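\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bD}{{\bf D}}
\newcommand{\ii}{{\mathrm i}}

\begin{document}

\title[Sunada type classification of noncommutative domains]
{Sunada type classification of noncommutative domains and their algebras}
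\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Popescu's noncommutative domains $\bD_f^m$ up to free biholomorphism, for all orders $m\geq1$ and all positive regular free holomorphic functions $f$. The series $(1-f)^m$, taken up to permutation and rescaling of the indeterminates, is a complete invariant. Every free biholomorphism is unitarily implemented and is a composition of explicit M\"obius maps with a linear map. For domains of order one, every isometric isomorphism of the domain algebras has this form.

We prove that an arbitrary isomorphism of domain algebras can be replaced by one which permutes and rescales the generators. For polynomial $f$, it follows that the spectral radii of the monomials in the generators classify the domain algebras up to algebraic isomorphism. We also show that the hereditary hypothesis in Popescu's classification theorem can be omitted exactly when $m$ is below a threshold $\mu(f)$, which may be any positive integer or $\infty$, and we obtain the completely isometric classification on both sides of this threshold.
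\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Universal models and characters of domain algebras
\item[2.] Noncommutative Sunada type results
\item[3.] Unitary implementation and free biholomorphic classification
\item[4.] Free biholomorphic functions and noncommutative Thullen domains
\item[5.] Algebraic isomorphisms of noncommutative domain algebras
\item[6.] Completely isometric isomorphisms and hereditary extensions
\end{enumerate}
\quad References
}

\section*{Introduction}

Let $\FF_n^+$ be the semigroup of words in the letters $1,\ldots,n$, including the empty word $\emptyset$. For $\alpha=j_1\cdots j_k$ we write $|\alpha|=k$ and $X_\alpha=X_{j_1}\cdots X_{j_k}$. A {\it symbol}, or positive regular free holomorphic function, is a series $f=\sum_{|\alpha|\geq1}a_\alpha Z_\alpha$ in noncommuting indeterminates with $a_\alpha\geq0$, $a_1,\ldots,a_n>0$, and $\limsup_k(\sum_{|\alpha|=k}a_\alpha^2)^{1/2k}<\infty$. To a symbol and an integer $m\geq1$, Popescu \cite{Po-Berezin}, \cite{Po-domains} attached the noncommutative domain
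$$
\bD_f^m(\cH):=\{X\in B(\cH)^n:\ (id-\Phi_{f,X})^k(I)\geq0\ \text{ for }1\leq k\leq m\},
\qquad \Phi_{f,X}(Y):=\sum_\alpha a_\alpha X_\alpha YX_\alpha^*,
$$
a universal model $W^{f,m}=(W_1,\ldots,W_n)$ of weighted shifts, and the norm closed unital algebra $\cA_n(\bD_f^m)$ generated by the model. We write $\cA_f^m$ for this algebra. Throughout, $g$ is a second symbol, in $q$ indeterminates, and $l\geq1$.

Call an algebra isomorphism $\Psi:\cA_f^m\to\cA_g^l$ {\it geometric} if
$$
\Psi(W^{f,m})\in\bD_f^m\qquad\text{and}\qquad\Psi^{-1}(W^{g,l})\in\bD_g^l .
$$
The main theorem of \cite{Po-class} (Theorem 5.1 there, together with Corollary 5.4) concerns closed starlike domains. It states that three classes of maps coincide: compositions with free biholomorphisms from $\bD_g^l$ onto $\bD_f^m$, geometric isomorphisms, and completely isometric isomorphisms with completely contractive hereditary extension. The last condition asks that $W_\alpha W_\beta^*\mapsto\Psi(W_\alpha)\Psi(W_\beta)^*$ and the corresponding map for $\Psi^{-1}$ be completely contractive, and it is automatic when $m=l=1$. This theorem does not decide which domains are equivalent, what the biholomorphisms are, or whether the hereditary condition is needed. Popescu also asks, after \cite[Theorem 4.3]{Po-class}, for a noncommutative analogue of Sunada's theorem \cite{Su}, by which biholomorphic bounded Reinhardt domains containing $0$ differ by a permutation and rescaling of the coordinates.

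Say that $g$ and $g'$ are {\it equivalent} if $g'=g(\tau_1Z_{\sigma(1)},\ldots,\tau_qZ_{\sigma(q)})$ for a permutation $\sigma$ and some $\tau_j>0$. The closest earlier results are those of Arias and Latr\'emoli\`ere \cite{AL1}, \cite{AL2}, \cite{AL3}. For {\it polynomial} symbols and $m=l=1$, they proved that the algebras are {\it completely isometrically} isomorphic if and only if the symbols are equivalent. They also proved that such isomorphisms are linear if the scalar domain is not a ball. Their argument uses the disc trick of \cite{DRS}. Bounded isomorphisms have been classified for complete Pick spaces with unitary symmetry by Hartz \cite{Ha}, for homogeneous varieties in the row ball in \cite{SSS}, and recently for homogeneous varieties in operator balls by Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS}. In the last two papers an isomorphism is reduced to a linear one. In the present paper we treat all orders and all symbols, and the reduction is to a permutation and rescaling.

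In Section 1, we collect the facts on models and characters that we need. In Section 2, we show that if $\cA_f^m$ and $\cA_g^l$ are isomorphic merely as algebras, then there is an isomorphism which permutes and rescales the generators. The same holds within each of the classes of completely bounded, isometric, completely isometric, and unitarily implemented isomorphisms (Corollary \ref{canonical}).

Section 3 contains the main result, Theorem \ref{main}. An isomorphism is geometric if and only if it is unitarily implemented, and such an isomorphism exists if and only if $n=q$ and
$$
(1-f)^m=(1-g')^l\qquad\text{for some $g'$ equivalent to $g$}.
$$
This answers Popescu's question. When $m=l=1$, we prove that every {\it isometric} isomorphism is already unitarily implemented. Closedness and starlikeness are assumed only when we translate, through \cite{Po-class}, into the language of free biholomorphisms.

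In Section 4, we list all the geometric isomorphisms (Theorem \ref{list}). For polynomial $f$, they are linear except when $f$ is linear and either $m=1$ or $n=1$. Among nonpolynomial symbols there are further exceptions, which are noncommutative versions of Thullen's domains.

In Section 5, we classify the algebras up to algebraic isomorphism when each has order one or a polynomial symbol (Theorem \ref{algebraic}). For polynomials, the invariant is the family of spectral radii of the operators $W_\alpha$. In Section 6, we show that the hereditary condition cannot be removed in general. For polynomial symbols we find the exact range $m<\mu(f)$ in which it can, and we classify the algebras up to completely isometric isomorphism for all orders (Theorem \ref{threshold}).

Two points are not settled here. We have no closed formula for $\mu(f)$ in general. Also, for nonpolynomial symbols of order $m\geq2$, our treatment of isomorphisms that are not geometric stops at the reduction of Section 2.

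\section{Universal models and characters of domain algebras}

In this section we fix a realization of the universal model and show that every isomorphism of domain algebras induces a biholomorphism of Reinhardt domains.

Write $b=(1-f)^{-m}=\sum_\alpha b_\alpha Z_\alpha$, so that
\begin{equation}\label{b}
b_\emptyset=1,\qquad b_\alpha=\sum_{k\geq1}\binom{k+m-1}{m-1}\sum_{\gamma_1\cdots\gamma_k=\alpha,\ \gamma_\nu\neq\emptyset}a_{\gamma_1}\cdots a_{\gamma_k}>0 .
\end{equation}
Let $\cF_f^m$ be the Hilbert space of formal series with orthonormal basis $e_\alpha:=\sqrt{b_\alpha}\,Z_\alpha$. The model is given by $W_jh=Z_jh$. Each $A\in\cA_f^m$ is left multiplication by the series $A1$, with which we identify it. For $\zeta\in\TT^n$, the unitary $Z_\alpha\mapsto\zeta_\alpha Z_\alpha$ implements an automorphism $\Gamma_\zeta$ of $\cA_f^m$, called a {\it rotation}. A scalar $\zeta\in\TT$ stands for $(\zeta,\ldots,\zeta)$.

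A tuple $X\in\bD_f^m(\cH)$ is {\it pure} if $\Phi_{f,X}^k(I)\to0$ strongly. We use two results of \cite{Po-Berezin}. First, $W^{f,m}$ is a pure element of $\bD_f^m$. Second, for every pure $X\in\bD_f^m(\cH)$ there are a Hilbert space $\cD$ and an isometry $K:\cH\to\cF_f^m\otimes\cD$, the Berezin kernel, such that
\begin{equation}\label{Berezin}
KX_j^*=(W_j^*\otimes I)K,\qquad j=1,\ldots,n.
\end{equation}

If $m=1$, then \eqref{b} gives $b_{\alpha\gamma}\geq b_\alpha b_\gamma$. For a homogeneous polynomial $p$ the vectors $pZ_\gamma$ are mutually orthogonal, so
\begin{equation}\label{homog}
\|p(W^{f,1})\|=\|p\|_{\cF_f^1}\qquad\text{for homogeneous }p.
\end{equation}

For $\lambda\in\CC^n$, put $f(|\lambda|^2):=\sum a_\alpha|\lambda_\alpha|^2$, and let $\Omega_f$ be the interior of $\{\lambda: f(|\lambda|^2)\leq1\}$. This set is bounded, contains a neighborhood of $0$, and is stable under decreasing the moduli of the coordinates. Hence $\Omega_f$ is a bounded Reinhardt domain containing $0$. If $\lambda\in\Omega_f$, then $r\lambda\in\Omega_f$ for some $r>1$. Since $\sum b_\alpha|z_\alpha|^2=(1-f(|z|^2))^{-m}$ whenever $f(|z|^2)<1$, we obtain
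\begin{equation}\label{interior}
f(|\lambda|^2)<1\quad\text{and}\quad\sum_\alpha(1+|\alpha|)^2b_\alpha|\lambda_\alpha|^2<\infty,\qquad\lambda\in\Omega_f.
\end{equation}

The characters of $\cA_f^m$ are the evaluations $\chi_\lambda:W_j\mapsto\lambda_j$ with $f(|\lambda|^2)\leq1$. Indeed, characters are completely contractive and $\Phi_{f,W}(I)\leq I$, so the inequality is necessary. If $f(|\lambda|^2)<1$, then $k_\lambda:=\sum b_\alpha\bar\lambda_\alpha Z_\alpha$ belongs to $\cF_f^m$ and $W_j^*k_\lambda=\bar\lambda_jk_\lambda$, so $\chi_\lambda$ exists. The remaining points are radial limits of these, and the character space is compact.

\begin{lemma}\label{dual}
Let $\Psi:\cA_f^m\to\cA_g^l$ be an algebra isomorphism. Then $\Psi$ is continuous, $n=q$, and the relation $\chi_z\circ\Psi=\chi_{\widehat\Psi(z)}$ defines a biholomorphism $\widehat\Psi:\Omega_g\to\Omega_f$. For every polynomial $h\in\cF_g^l$ there are $C>0$ and a point $t\in\Omega_f$ with positive coordinates such that
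\begin{equation}\label{jet}
\|\Psi(W_\alpha)^*h\|\leq C\,t_\alpha,\qquad\alpha\in\FF_n^+.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{interior}, the coefficients $b_\alpha$ grow at most exponentially in $|\alpha|$. Let $xZ_\alpha$ be a nonzero term of lowest degree in an element $A$ of a domain algebra. Then $A^k$ contains the term $x^kZ_{\alpha^k}$, so $\|A^k\|\geq|x|^kb_{\alpha^k}^{-1/2}$ and $A$ is not quasinilpotent. Thus domain algebras are semisimple. By Johnson's theorem \cite{Jo}, an isomorphism between semisimple Banach algebras is continuous.

The map $\widehat\Psi$ is a homeomorphism of the character spaces, and it and its inverse are uniform limits of polynomial maps. By invariance of domain, $n=q$ and the interiors correspond. Hence $\widehat\Psi$ is a biholomorphism of $\Omega_g$ onto $\Omega_f$.

Let $\lambda=\widehat\Psi(0)$. On the space of polynomials of degree at most $\deg h$ we have $\Psi(W_j)^*=\bar\lambda_j+N_j$, where $N_j$ lowers the degree. Given $\epsilon>0$, renorm this finite dimensional space by giving degree $k$ the weight $M^k$, with $M$ so large that $\|N_j\|\leq\epsilon$. This proves \eqref{jet} with $t_j=|\lambda_j|+\epsilon$, and $t\in\Omega_f$ if $\epsilon$ is small.
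\end{proof}

Note that $\widehat{\Psi\Theta}=\widehat\Theta\circ\widehat\Psi$. We say that $\Psi$ {\it fixes the origin} if $\widehat\Psi(0)=0$, and that $\Psi$ is {\it linear} if each $\Psi(W_j)$ is a linear combination of the generators.

\section{Noncommutative Sunada type results}

In this section we reduce the isomorphism problem to the study of the {\it canonical map} $W_j^{f,m}\mapsto W_j^{g,l}$. The first step is to pass to the graded part of an isomorphism, a familiar device (see \cite{Do}, \cite{SSS}). The last assertion of the lemma is Cartan's argument, as used in \cite{AL1} and \cite{Po-class}.

\begin{lemma}\label{linear}
Suppose that $\Psi:\cA_f^m\to\cA_g^l$ fixes the origin, and let $L_j$ be the linear part of $\Psi(W_j)$. Then $W_j\mapsto L_j$ extends to an isomorphism $\Psi_0$. The norms and completely bounded norms of $\Psi_0$ and $\Psi_0^{-1}$ are at most those of $\Psi$ and $\Psi^{-1}$, respectively. If $\Psi$ is isometric, then $\Psi=\Psi_0$.
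\end{lemma}

\begin{proof}
Define $\Psi_0(A):=\int_\TT\Gamma_\zeta\Psi\Gamma_{\bar\zeta}(A)\,d\zeta$, using normalized Haar measure. The bounds for $\Psi_0$ are clear. If $p$ is homogeneous of degree $k$, then $\Psi_0(p(W))$ is the part of degree $k$ of $p(\Psi(W))$, which is $p(L)$. Hence $\Psi_0$ is a homomorphism. The linear part of $\Psi^{-1}$ is the inverse substitution, so $(\Psi^{-1})_0=\Psi_0^{-1}$.

If $\Psi$ is isometric, so is $\Theta:=\Psi_0^{-1}\Psi$. Suppose that $\Theta\neq id$. Then $\Theta(W_j)=W_j+P_j+\cdots$, where the $P_j$ are homogeneous of the same degree $k\geq2$ and not all zero, and the dots denote terms of higher degree. It follows that $\Theta^N(W_j)=W_j+NP_j+\cdots$. Thus $N\|P_j\|_{\cF_f^m}\leq\|W_j\|$ for all $N$ and $j$, a contradiction.
\end{proof}

The second step uses conjugacy of tori, as in the classical theory of Reinhardt domains \cite{Su}, \cite{Sh}. The point is to conjugate inside a group that lifts to the algebra. We need three standard facts.
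\begin{enumerate}
\item[(a)] The automorphisms of a bounded domain in $\CC^n$ form a real Lie group (H.~Cartan; see \cite{Na}).
\item[(b)] An arcwise connected subgroup of a Lie group is a connected Lie subgroup \cite{Ya}.
\item[(c)] In a connected Lie group, every compact subgroup lies in a maximal compact subgroup, and the latter are connected and mutually conjugate \cite[Chapter XV]{Ho}. Consequently, given two compact tori, some conjugate of the second lies in a common torus with the first.
\end{enumerate}
A matrix is {\it monomial} if it is the product of a permutation matrix and an invertible diagonal matrix.

\begin{theorem}\label{Sunada}
Let $\Psi:\cA_f^m\to\cA_g^l$ be an algebra isomorphism. There is an automorphism $\Theta$ of $\cA_f^m$, which is a finite product of rotations and of automorphisms $\Psi^{-1}\Gamma_\zeta\Psi$, such that $\Psi\Theta$ fixes the origin and its linear part is given by a monomial matrix.
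\end{theorem}

\begin{proof}
Let $T$ be the torus $\TT^n$, acting by coordinate rotations, and put $h:=\widehat\Psi$. The tori $T$ and $T':=hTh^{-1}$ generate an arcwise connected subgroup $G$ of $Aut(\Omega_f)$. By (a) and (b), $G$ is a connected Lie group in which $T$ and $T'$ are compact tori. By (c), there is $\gamma\in G$ such that $T$ and $\gamma T'\gamma^{-1}$ lie in a common torus.

An automorphism of $\Omega_f$ commuting with $T$ is a diagonal linear map, as one sees from its Taylor series. Its entries are unimodular because $\Omega_f$ is bounded. Hence the common torus is $T$, and comparing dimensions gives $\gamma T'\gamma^{-1}=T$. The biholomorphism $F:=\gamma\circ h$ therefore satisfies $FTF^{-1}=T$. Since $0$ is the only point fixed by $T$, we have $F(0)=0$. The matrix $F'(0)$ normalizes the diagonal torus, so it is monomial.

The elements of $T$ and $T'$ are induced by $\Gamma_\zeta$ and $\Psi^{-1}\Gamma_\zeta\Psi$, respectively. Hence $\gamma=\widehat\Theta$ with $\Theta$ as in the statement, and $\widehat{\Psi\Theta}=F$. The linear part of $\Psi\Theta$ is given by $F'(0)$.
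\end{proof}

\begin{corollary}\label{canonical}
Fix one of the following classes of isomorphisms: algebraic, completely bounded with completely bounded inverse, isometric, completely isometric, unitarily implemented. There is an isomorphism $\cA_f^m\to\cA_g^l$ in this class if and only if $n=q$ and, for some $g'$ equivalent to $g$, the canonical map extends to an isomorphism $\cA_f^m\to\cA_{g'}^l$ in the same class.
\end{corollary}

\begin{proof}
Each class contains the rotations and is closed under products and inverses. So if $\Psi$ belongs to it, then so does $\Psi\Theta$, and by Lemma \ref{linear} so does $(\Psi\Theta)_0$. After a rotation, this map is $W_j^{f,m}\mapsto\tau_jW^{g,l}_{\sigma(j)}$ with $\tau_j>0$. Comparing the norms of monomials shows that the tuple $(\tau_jW^{g,l}_{\sigma(j)})_j$ is unitarily equivalent to $W^{g',l}$, where $g'$ is obtained from $g$ by substituting $\tau_j^{-2}Z_j$ for $Z_{\sigma(j)}$. The same observation gives the converse.
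\end{proof}

\section{Unitary implementation and free biholomorphic classification}

In this section we prove the main result. We begin with two criteria for an isomorphism to be spatial.

\begin{theorem}\label{spatial}
Every geometric isomorphism $\Psi:\cA_f^m\to\cA_g^l$ is unitarily implemented.
\end{theorem}

\begin{proof}
We first note a property of any model space $\cF$. If $V:\cF\to\cF\otimes\cE$ is an isometry and $VW_j^*=(W_j^*\otimes I)V$ for all $j$, then
\begin{equation}\label{rigid}
Vh=h\otimes\eta\quad(h\in\cF)\qquad\text{for some unit vector }\eta\in\cE.
\end{equation}
Indeed, $\bigcap_j\ker W_j^*=\CC1$, so $V1=1\otimes\eta$. For a polynomial $p$ we then have $V^*(p\otimes\eta)=p(W)V^*V1=p$. Hence $\langle Vp,p\otimes\eta\rangle=\|p\|^2$, which forces $Vp=p\otimes\eta$.

Let $X:=\Psi(W^{f,m})\in\bD_f^m(\cF_g^l)$. By \eqref{jet} and \eqref{interior}, for each polynomial $h$,
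$$
\langle\Phi_{f,X}^k(I)h,h\rangle\leq C^2f(|t|^2)^k\longrightarrow0 .
$$
As $0\leq\Phi_{f,X}^k(I)\leq I$, the tuple $X$ is pure. The same holds for $\Psi^{-1}(W^{g,l})$. By \eqref{Berezin} and the continuity of $\Psi$, there are isometries $K:\cF_g^l\to\cF_f^m\otimes\cD$ and $K':\cF_f^m\to\cF_g^l\otimes\cD'$ such that
$$
K\Psi(A)^*=(A^*\otimes I)K,\qquad K'A^*=(\Psi(A)^*\otimes I)K',\qquad A\in\cA_f^m.
$$
By \eqref{rigid}, $(K\otimes I)K'h=h\otimes\eta$ for a unit vector $\eta\in\cD\otimes\cD'$. Choose a bounded functional $\omega$ on $\cD'$ with $\eta':=(I\otimes\omega)\eta\neq0$, and put $J:=\|\eta'\|^{-1}(I\otimes\omega)K'$. Then $KJh=h\otimes\eta'/\|\eta'\|$. So $J:\cF_f^m\to\cF_g^l$ is an isometry, and $JA^*=\Psi(A)^*J$.

By symmetry, there is an isometry $J':\cF_g^l\to\cF_f^m$ with $J'\Psi(A)^*=A^*J'$. By \eqref{rigid}, $JJ'$ is a scalar multiple of the identity. Thus $J$ is unitary, and $\Psi(A)=JAJ^*$.
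\end{proof}

For the row ball, the next result goes back to Davidson and Pitts \cite{DP}. The multiplier constructed in the proof is a form of the extremal multiplier from the Beurling theorems of \cite{MT} and \cite{Po-domains}.

\begin{theorem}\label{isometric}
Every isometric isomorphism $\Psi:\cA_f^1\to\cA_g^1$ is unitarily implemented.
\end{theorem}

\begin{proof}
Put $\lambda:=\widehat\Psi(0)$, $\xi_j:=\Psi^{-1}(W_j^{g,1})$, and $\cF:=\cF_f^1$. Let $M_k$ be the closure in $\cF$ of the ideal $(\ker\chi_\lambda)^k$, with $M_0=\cF$. Let $p\neq0$ be homogeneous of degree $k$, and write $\|p\|$ for its norm in $\cF_g^1$. Then $A:=p(\xi)$ lies in $(\ker\chi_\lambda)^k$, and $\|A\|=\|p\|$ by \eqref{homog}. Let $v$ be the projection of $Ak_\lambda$ onto $M_k\ominus M_{k+1}$, and put $\kappa:=\|v\|/\|k_\lambda\|$. We shall prove that $\kappa\geq\|p\|$.

Let $R_\alpha h:=hZ_\alpha$ and $\Lambda(Y):=\sum a_\alpha R_\alpha YR_\alpha^*$. The identity $b=1+bf$ shows that $\Lambda(I)$ is the projection onto $1^\perp$. Let $P$ be the projection onto $M_k$. This subspace is invariant under each $R_\alpha$, so $\Lambda(P)=P\Lambda(P)P\leq P$. Hence $\Delta:=P-\Lambda(P)\geq0$, and
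\begin{equation}\label{defect}
\sum_\alpha b_\alpha R_\alpha\Delta R_\alpha^*=\sum_{j\geq0}\Lambda^j(\Delta)\leq I.
\end{equation}
Since $(R_\alpha-\lambda_\alpha)M_k\subset M_{k+1}$, we have $PR_\alpha^*v=\bar\lambda_\alpha v$. Therefore
$$
\theta:=\Delta v=\Big(I-\sum_\alpha a_\alpha\bar\lambda_\alpha R_\alpha\Big)v,\qquad
\langle\Delta v,v\rangle=(1-f(|\lambda|^2))\|v\|^2=\kappa^2 .
$$
The series of operators converges in norm, because $\Lambda(I)\leq I$ and $f(|\lambda|^2)<1$. The operator in parentheses is right multiplication by the formal inverse of $k_\lambda$, and it preserves $M_{k+1}$. As $v-Ak_\lambda\in M_{k+1}$, we get $\theta-A\in M_{k+1}$. The Cauchy--Schwarz inequality for $\Delta$, together with \eqref{defect}, gives
$$
\sum_\alpha|\langle h,\theta e_\alpha\rangle|^2=\sum_\alpha b_\alpha|\langle R_\alpha^*h,\Delta v\rangle|^2\leq\kappa^2\|h\|^2,\qquad h\in\cF.
$$
So left multiplication by $\theta$ has norm at most $\kappa$. The Fej\'er means $\theta_N$ of $\theta$ are then polynomials with $\|\theta_N(W)\|\leq\kappa$ which converge to $\theta$ in $\cF$.

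Consider the functional $L(B):=\langle\Psi(B)1,p\rangle$ on $\cA_f^1$. Its norm is at most $\|p\|$. By \eqref{jet} and \eqref{interior}, $\sum b_\alpha|L(W_\alpha)|^2<\infty$, so $L$ extends continuously to $\cF$. It vanishes on $M_{k+1}$, because $\Psi$ maps $(\ker\chi_\lambda)^{k+1}$ to series without terms of degree at most $k$. Consequently,
$$
\|p\|^2=L(A)=L(\theta)=\lim_NL(\theta_N)\leq\kappa\|p\|,
$$
as claimed.

We now have $\|p\|\|k_\lambda\|\leq\|v\|\leq\|Ak_\lambda\|\leq\|p\|\|k_\lambda\|$. Hence $p(\xi)k_\lambda=v$ lies in $M_k\ominus M_{k+1}$ and has norm $\|p\|\|k_\lambda\|$. These subspaces are mutually orthogonal, so $Up:=p(\xi)k_\lambda/\|k_\lambda\|$ extends to an isometry $U:\cF_g^1\to\cF$ with $UW_j^{g,1}=\xi_jU$. Its range is invariant under $\cA_f^1$ and contains $k_\lambda$. It therefore contains $(I-\sum a_\alpha\bar\lambda_\alpha W_\alpha)k_\lambda=1$, and $U$ is unitary.
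\end{proof}

\begin{theorem}\label{main}
Let $f$ and $g$ be symbols in $n$ and $q$ indeterminates, and let $m,l\geq1$.
\begin{enumerate}
\item[(i)] An isomorphism $\cA_f^m\to\cA_g^l$ is geometric if and only if it is unitarily implemented. If $m=l=1$, this holds if and only if it is isometric.
\item[(ii)] Such an isomorphism exists if and only if $n=q$ and $(1-f)^m=(1-g')^l$ for some $g'$ equivalent to $g$.
\item[(iii)] If $m=l$, or if $f$ and $g$ are polynomials, the condition in (ii) means that $m=l$ and $f$ is equivalent to $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Unitarily implemented isomorphisms are geometric and isometric, so (i) follows from Theorems \ref{spatial} and \ref{isometric}.

A unitary implementing the canonical map preserves $\bigcap_j\ker W_j^*=\CC1$, and hence the norms of the monomials. So the canonical map $\cA_f^m\to\cA_{g'}^l$ is unitarily implemented if and only if $(1-f)^{-m}=(1-g')^{-l}$. Corollary \ref{canonical} now gives (ii).

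If $f$ is a polynomial, then $1-f(z,0,\ldots,0)$ has exactly one positive zero, and it is simple. Thus $(1-f)^m$ determines $m$. Finally, a formal series with constant term $1$ has a unique $m$th root with constant term $1$. This proves (iii).
\end{proof}

Combining this with the theorem of \cite{Po-class} recalled in the introduction, we obtain the analogue of Sunada's theorem.

\begin{corollary}\label{domains}
For closed starlike domains $\bD_f^m(\cH)$ and $\bD_g^l(\cH)$, the following are equivalent:
\begin{enumerate}
\item[(i)] the domains are free biholomorphically equivalent;
\item[(ii)] $n=q$ and some map $X\mapsto(\tau_1X_{\sigma(1)},\ldots,\tau_nX_{\sigma(n)})$, $\tau_j>0$, carries one onto the other;
\item[(iii)] $n=q$ and $(1-f)^m=(1-g')^l$ for some $g'$ equivalent to $g$.
\end{enumerate}
\end{corollary}

The order itself is not an invariant for general symbols. For any $f$ and $l$, the series $g=1-(1-f)^{1/l}$ is a symbol, and $W^{g,l}=W^{f,1}$.

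\section{Free biholomorphic functions and noncommutative Thullen domains}

In this section we determine all the unitarily implemented isomorphisms and, with them, all the free biholomorphisms between closed starlike domains.

The linear ones are easy to describe (compare \cite{AL2} for $m=l=1$). Rescale so that the linear coefficients of $b=(1-f)^{-m}$ and $b'=(1-g)^{-l}$ equal $1$. A unitary implementing the substitution $Z_j\mapsto\sum_ku_{kj}Z_k$ preserves $\CC1$, so up to a scalar it acts as $u^{\otimes r}$ in degree $r$. Hence the substitution is unitarily implemented if and only if $u$ is unitary and each $u^{\otimes r}$ intertwines the diagonal matrices of weights, that is,
\begin{equation}\label{lin}
b_{j_1\cdots j_r}=b'_{k_1\cdots k_r}\qquad\text{whenever }u_{k_1j_1}\cdots u_{k_rj_r}\neq0 .
\end{equation}

Call a letter $i$ {\it mobile} for $(f,m)$ if there are $\rho>0$ and real numbers $s$, $s_j$, $t_j$ $(j\neq i)$ such that
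\begin{equation}\label{mobile}
b=b^0(Y)\,(1-\rho Z_i)^{-s},\qquad Y_j:=(1-\rho Z_i)^{-s_j}Z_j(1-\rho Z_i)^{-t_j},
\end{equation}
where $b^0$ is obtained from $b$ by setting $Z_i=0$. To express this in coefficients, write a word as
\begin{equation}\label{blocks}
\alpha=i^{k_0}j_1i^{k_1}\cdots j_ri^{k_r},\qquad j_1,\ldots,j_r\neq i,\quad k_\nu\geq0 .
\end{equation}
Put $\beta:=j_1\cdots j_r$ and $\kappa_\nu:=t_{j_\nu}+s_{j_{\nu+1}}$, with the conventions $t_{j_0}:=0$ and $s_{j_{r+1}}:=s$. Then \eqref{mobile} says that
\begin{equation}\label{product}
b_\alpha=b_\beta\prod_{\nu=0}^r\rho^{k_\nu}\binom{\kappa_\nu+k_\nu-1}{k_\nu}.
\end{equation}
In particular, $\kappa_\nu>0$. After rescaling we assume that $\rho=1$ for every mobile letter. For $w\in\DD$, let
$$
\phi_w(z):=\frac{z-w}{1-\bar wz},\qquad u_w(z):=\frac{\sqrt{1-|w|^2}}{1-\bar wz}.
$$

\begin{lemma}\label{Mobius}
If $i$ is mobile, then $W_i$ has spectral radius $1$, and for each $w\in\DD$ there is a unitarily implemented automorphism $\Theta_{i,w}$ of $\cA_f^m$ such that
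$$
\Theta_{i,w}(W_i)=\phi_w(W_i),\qquad\Theta_{i,w}(W_j)=u_w^{s_j}(W_i)\,W_j\,u_w^{t_j}(W_i)\quad(j\neq i).
$$
Its inverse is $\Theta_{i,-w}$.
\end{lemma}

\begin{proof}
Let $H_\kappa$ be the space on $\DD$ with kernel $(1-z\bar z')^{-\kappa}$. By \eqref{product}, $\cF_f^m$ is the orthogonal sum, over the words $\beta$ without the letter $i$, of copies of $H_{\kappa_0}\otimes\cdots\otimes H_{\kappa_r}$. The identification is
$$
h_0\otimes\cdots\otimes h_r\longmapsto\sqrt{b_\beta}\;h_0(Z_i)Z_{j_1}h_1(Z_i)\cdots Z_{j_r}h_r(Z_i).
$$
Thus $W_i$ is a direct sum of copies of the shifts on finitely many spaces $H_\kappa$, and its spectral radius is $1$. In particular, the operators in the statement belong to $\cA_f^m$.

Since $1-\phi_w(z)\overline{\phi_w(z')}=u_w(z)\overline{u_w(z')}(1-z\bar z')$, the map $h\mapsto u_w^\kappa\cdot(h\circ\phi_w)$ is unitary on $H_\kappa$. Its inverse is the map associated with $-w$. Let $U_w$ be the direct sum of the tensor products of these unitaries. From the definition of $\kappa_\nu$ we obtain
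$$
U_wW_i=\phi_w(W_i)U_w,\qquad U_wW_j=u_w^{s_j}(W_i)W_ju_w^{t_j}(W_i)U_w .
$$
As $U_w^{-1}=U_{-w}$, conjugation by $U_w$ maps $\cA_f^m$ onto itself.
\end{proof}

We call the maps $\Theta_{i,w}$ {\it M\"obius automorphisms}. Let $\cG$ be the group of unitarily implemented automorphisms of $\cA_f^m$. Let $\cM$ be the set of mobile letters, and $\CC^\cM\subset\CC^n$ the corresponding coordinate subspace. Each $\Theta\in\cG$ defines a circle action $z\mapsto\widehat\Theta^{-1}(e^{\ii x}\widehat\Theta(z))$ on $\Omega_f$. Let $E_z$ be the real span of the velocities at the point $z$ of all these actions. The next lemma is a noncommutative counterpart of the fact that, among weighted Hardy spaces on $\DD$, only the $H_\kappa$ admit nontrivial unitary weighted composition operators \cite{MMV}, \cite{HT}.

\begin{lemma}\label{velocity}
$E_0\subset\CC^\cM$.
\end{lemma}

\begin{proof}
Let $\Theta(A)=U^*AU$ belong to $\cG$. Let $N$ be the self-adjoint operator given by $NZ_\alpha=|\alpha|Z_\alpha$, and put $H:=U^*NU$ and $V_x:=e^{\ii xH}$. For a polynomial $h$, we have $\langle Uh,Z_\alpha\rangle=\langle\Theta(W_\alpha)^*h,U^*1\rangle$. By \eqref{jet} and \eqref{interior}, $Uh$ is in the domain of $N$. So all polynomials are in the domain of $H$.

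The operator $A_{j,x}:=V_xW_jV_x^*=\Theta\Gamma_{e^{\ii x}}\Theta^{-1}(W_j)$ belongs to $\cA_f^m$, and
$$
V_x(Z_jh)=A_{j,x}\cdot V_xh
$$
as formal series. Taking $h=1$ gives $A_{j,x}=(V_xZ_j)(V_x1)^{-1}$ for small $x$. Hence the coefficients of $A_{j,x}$ are differentiable at $x=0$. Denote the derivative by $\ii\delta_j$, and let $v_j$ be the constant term of the series $\delta_j$. Then $\ii(v_1,\ldots,v_n)$ is the velocity at $0$ of the action defined by $\Theta$. Differentiating the displayed identity gives
$$
H(Z_jh)=\delta_jh+Z_jHh .
$$
Thus $HZ_\alpha$ is the sum of $Z_\alpha\cdot H1$ and of all the series obtained from $Z_\alpha$ by replacing one factor $Z_j$ with $\delta_j$.

Suppose that $v_i\neq0$. We must show that $i$ is mobile. Write $\alpha$ as in \eqref{blocks}, and let $\alpha'$ be obtained from $\alpha$ by increasing $k_\nu$ by one. The coefficient of $Z_\alpha$ in $HZ_{\alpha'}$ is $(k_\nu+1)v_i$. The coefficient of $Z_{\alpha'}$ in $HZ_\alpha$ is $\rho'k_\nu+t'_{j_\nu}+s'_{j_{\nu+1}}$. Here $\rho'$ is the coefficient of $Z_i^2$ in $\delta_i$, and $s_j'$, $t_j'$ are those of $Z_iZ_j$, $Z_jZ_i$ in $\delta_j$. At the ends, $t'_{j_0}=0$ and $s'_{j_{r+1}}$ is the coefficient of $Z_i$ in $H1$. The equality $\langle HZ_{\alpha'},Z_\alpha\rangle=\langle Z_{\alpha'},HZ_\alpha\rangle$ now yields
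\begin{equation}\label{recursion}
(k_\nu+1)\frac{b_{\alpha'}}{b_\alpha}=\rho k_\nu+t''_{j_\nu}+s''_{j_{\nu+1}},
\end{equation}
where the new constants are the conjugates of the primed ones divided by $v_i$.

The left side is positive. Taking $r=0$ shows that $s''$ is real and $\rho\geq0$. Taking $r=1$ shows that the $s_j''$ and $t_j''$ are real. If $\rho=0$, then $b_{i^k}=(s'')^k/k!$, which contradicts $b_{i^k}\geq a_i^k$. So $\rho>0$. Dividing the constants $s''$, $s''_j$, $t''_j$ by $\rho$ and iterating \eqref{recursion}, we obtain \eqref{product}.
\end{proof}

\begin{theorem}\label{list}
The geometric isomorphisms $\cA_f^m\to\cA_g^l$ are exactly the products
$$
\Psi_0\,\Theta_{i_1,w_1}\cdots\Theta_{i_d,w_d},\qquad w_1,\ldots,w_d\in\DD,
$$
where $i_1,\ldots,i_d$ are the mobile letters of $(f,m)$ and $\Psi_0$ is a linear isomorphism as in \eqref{lin}. In particular, they are all linear if no letter is mobile.
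\end{theorem}

\begin{proof}
These products are unitarily implemented. Conversely, let $\Psi$ be geometric, hence unitarily implemented. By Theorem \ref{Sunada}, $\widehat\Psi(0)$ lies in the $\cG$-orbit of $0$. The map $\widehat\Theta_{i,w}$ replaces $z_i$ with $\phi_w(z_i)$ and multiplies the other coordinates by nonzero scalars. Also, $|z_i|<1$ on $\Omega_f$ by Lemma \ref{Mobius}. So we can annihilate the mobile coordinates of $\widehat\Psi(0)$ one after another. This gives a product $\Theta=\Theta_{i_d,-w_d}\cdots\Theta_{i_1,-w_1}$ such that $\lambda:=\widehat{\Psi\Theta}(0)$ has $\lambda_i=0$ for all $i\in\cM$. The point $\lambda$ is still in the orbit of $0$.

Suppose that $\lambda\neq0$. For $i\in\cM$, the velocity at $\lambda$ of the action defined by $\Theta_{i,w}$ has $i$th coordinate $-\ii w/(1-|w|^2)$, and its other mobile coordinates vanish. Hence the coordinate projection $E_\lambda\to\CC^\cM$ is onto. Its kernel contains $\ii\lambda$, the velocity of the action defined by the identity. By Lemma \ref{velocity}, $\dim E_\lambda>2d\geq\dim E_0$. This is impossible: $\cG$ permutes the circle actions, so $\dim E_z$ is constant on orbits.

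Thus $\lambda=0$, and $\Psi_0:=\Psi\Theta$ is linear by Lemma \ref{linear}.
\end{proof}

\begin{corollary}\label{poly-rigid}
Let $f$ be a polynomial symbol. Then $\cA_f^m$ has a nonlinear geometric automorphism if and only if $f$ is linear and either $m=1$ or $n=1$.
\end{corollary}

\begin{proof}
In the stated cases \eqref{mobile} holds, with $s=m$, $s_j=1$, $t_j=0$. Conversely, suppose that the letter $1$ is mobile, with $\rho=1$, and let $f^0$ be $f$ with $Z_1=0$. Then
\begin{equation}\label{inverse}
(1-f)^m=(1-Z_1)^s(1-f^0(Y))^m .
\end{equation}
Setting the other variables equal to $0$ shows that the polynomial $1-f(z,0,\ldots,0)$ is a power of $1-z$. Its positive zero is simple, so $f(z,0,\ldots,0)=z$ and $s=m$. This settles the case $n=1$.

For $j\neq1$, encode a sum $\sum h_{kk'}Z_1^kZ_jZ_1^{k'}$ by the commutative series $\sum h_{kk'}x^ky^{k'}$. Let $F_j(x,y)$ encode the part of $f$ of this form. Comparing these parts in \eqref{inverse} gives
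$$
F_j(x,y)\sum_{k=0}^{m-1}(1-x)^k(1-y)^{m-1-k}=ma_j(1-x)^{m-s_j}(1-y)^{-t_j}.
$$
The left side is a polynomial, so the right side is a monomial in $1-x$ and $1-y$. The sum on the left divides such a monomial only if $m=1$. Since $F_j$ has nonnegative coefficients, it follows that $s_j=1$ and $t_j=0$. Now $f=Z_1+(1-Z_1)f^0(Y)$ with $Y_j=(1-Z_1)^{-1}Z_j$. A monomial $Z_{j_1}Z_{j_2}\cdots$ of degree at least two in $f^0$ would produce the monomials $Z_{j_1}Z_1^kZ_{j_2}\cdots$ in $f$ for every $k$. Hence $f^0$ is linear, and so is $f$.
\end{proof}

In particular, for $f=Z_1+\cdots+Z_n$ and $n,m\geq2$, the free holomorphic automorphism group of $\bD_f^m$ is the unitary group $U(n)$.

\begin{example}
Let $f=Z_1+Z_2(1-Z_1)^{-1}$ and $m=1$. Then \eqref{mobile} holds for $i=1$ with $\rho=s=s_2=t_2=1$, and $\Omega_f$ is the Thullen domain $\{|z_1|^2+|z_2|<1\}$. The maps
$$
(X_1,X_2)\longmapsto\big(\phi_w(X_1),\ u_w(X_1)X_2u_w(X_1)\big)
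$$
are free holomorphic automorphisms of $\bD_f^1$. So Corollary \ref{poly-rigid}, like the rigidity theorem of \cite{AL2}, fails for nonpolynomial symbols.
\end{example}

\section{Algebraic isomorphisms of noncommutative domain algebras}

In this section we make Corollary \ref{canonical} explicit for algebraic isomorphisms. We write $c_\alpha=c_\alpha^f$ for the coefficients of $(1-f)^{-1}$, and put $r_j(\gamma):=c_{j\gamma}/c_\gamma$. Using the bases $\{e_\alpha\}$, we regard all models in $n$ variables as acting on the same Fock space. There
$$
W_j^{f,m}=S_jD_j^{(m)},\qquad S_je_\gamma=e_{j\gamma},\qquad D_j^{(m)}e_\gamma=(b_\gamma/b_{j\gamma})^{1/2}e_\gamma .
$$
Let $\cT_n:=C^*(S_1,\ldots,S_n)$, let $\cK$ be the ideal of compact operators, and let $\|\cdot\|_e$ be the essential norm. For the $C^*$-algebras of general weighted shifts, see \cite{HS} and \cite{Po-adm}.

\begin{lemma}\label{weights}
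Let $f$ be a polynomial symbol. There are $C>1$, $C_1>0$ and $\vartheta<1$ such that:
\begin{enumerate}
\item[(i)] $c_\alpha c_\gamma\leq c_{\alpha\gamma}\leq Cc_\alpha c_\gamma$ for all words $\alpha,\gamma$;
\item[(ii)] $|r_j(\sigma\tau)-r_j(\sigma)|\leq C_1\vartheta^{|\sigma|}$ for all words $\sigma,\tau$;
\item[(iii)] for all $m$, $D_j^{(m)}$ is invertible, $W_j^{f,m}-W_j^{f,1}\in\cK$, and $C^*(W^{f,m})=\cT_n$;
\item[(iv)] for all $m$ and all polynomials $p$ with matrix coefficients,
$$
\|p(W^{f,m+1})\|\leq\|p(W^{f,m})\|\leq\|p(W^{f,1})\|\leq\sqrt C\,\|p(W^{f,m})\|_e .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=\deg f$.

(i) By \eqref{b}, $c_{\alpha\gamma}=c_\alpha c_\gamma+\sum c_{\alpha'}a_{\sigma\tau}c_{\gamma'}$, where the sum is over $\alpha=\alpha'\sigma$ and $\gamma=\tau\gamma'$ with $\sigma,\tau\neq\emptyset$. This gives the first inequality. The sum has at most $d^2$ nonzero terms, and $a_{\sigma\tau}\leq C_0c_\sigma c_\tau$ for a constant $C_0$. So each term is at most $C_0c_\alpha c_\gamma$.

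(ii) By (i), $a_j\leq r_j\leq Ca_j$. For $|\gamma|\geq d$, splitting off the last factor in \eqref{b} gives
$$
r_j(\gamma)=\sum_{\gamma=\sigma\tau,\ 1\leq|\tau|\leq d}\frac{c_\sigma a_\tau}{c_\gamma}\,r_j(\sigma).
$$
This is a convex combination, and the term with $|\tau|=1$ has weight at least $1/C$. Fix a word, and let $x_k$ be the value of $r_j$ at its prefix of length $k$. For $k\geq d-1$, let $J_k$ be the convex hull of $x_{k-d+1},\ldots,x_k$. Then $J_{k+1}\subset J_k$. By induction on $\nu$, we have $x_{k+\nu}\in C^{-\nu}x_k+(1-C^{-\nu})J_k$. Hence the length of $J_{k+d}$ is at most $1-C^{-d}$ times that of $J_k$, which proves (ii).

(iii) Let $m\geq2$ and $b^-:=(1-f)^{-(m-1)}$. Then
$$
b_\gamma=\sum_{\gamma=\sigma\tau}c_\sigma b^-_\tau,\qquad b_{j\gamma}=b^-_{j\gamma}+\sum_{\gamma=\sigma\tau}r_j(\sigma)c_\sigma b^-_\tau .
$$
By \eqref{b} and (i), both $c_\sigma b_\tau^-$ and $b^-_{j\gamma}$ are $O(|\gamma|^{m-2}c_\gamma)$, uniformly. Each factorization contributing to $b_\gamma$ has at least $|\gamma|/d$ factors, so $b_\gamma\geq\epsilon|\gamma|^{m-1}c_\gamma$ for some $\epsilon>0$. Together with (ii), this gives $b_{j\gamma}/b_\gamma-r_j(\gamma)=O(1/|\gamma|)$. Therefore $D_j^{(m)}-D_j^{(1)}$ is compact and $D_j^{(m)}$ is invertible.

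Since $D_j^{(m)}=(W_j^*W_j)^{1/2}$, we get $S_j\in C^*(W^{f,m})$. Conversely, $\cK\subset\cT_n$, and by (ii) the operator $D_j^{(1)}$ is a norm limit of linear combinations of the projections $S_\alpha S_\alpha^*$.

(iv) The tuple $W^{f,m+1}$ is a pure element of $\bD_f^m$, so the first two inequalities follow from \eqref{Berezin}. On $\cF_f^1$, define $V_\gamma h:=\sqrt{c_\gamma}\,hZ_\gamma$. These operators commute with $W^{f,1}$ and tend weakly to $0$ as $|\gamma|\to\infty$. By (i), $C^{-1/2}\|h\|\leq\|V_\gamma h\|\leq\|h\|$. Hence, also for matrix coefficients,
$$
\|p(W^{f,1})h\|\leq\sqrt C\limsup_{|\gamma|\to\infty}\|p(W^{f,1})V_\gamma h\|\leq\sqrt C\,\|p(W^{f,1})\|_e\|h\|.
$$
By (iii), the essential norm does not depend on the order.
\end{proof}

\begin{theorem}\label{algebraic}
Assume that $f$ is a polynomial or $m=1$, and that $g$ is a polynomial or $l=1$. The following are equivalent:
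\begin{enumerate}
\item[(i)] $\cA_f^m$ and $\cA_g^l$ are isomorphic as algebras;
\item[(ii)] they are completely boundedly isomorphic;
\item[(iii)] $n=q$ and, for some $g'$ equivalent to $g$, the ratios $c_\alpha^f/c_\alpha^{g'}$ are bounded above and away from $0$.
\end{enumerate}
If both symbols are polynomials, the condition on the ratios holds if and only if $W_\alpha^{f,m}$ and $W_\alpha^{g',l}$ have the same spectral radius for every word $\alpha$.
\end{theorem}

\begin{proof}
By Lemma \ref{weights}(iv), the canonical map $\cA_f^1\to\cA_f^m$ is a completely bounded isomorphism when $f$ is a polynomial. So we may assume that $m=l=1$. Then $\|W_\alpha^{f,1}\|^2=1/c^f_\alpha$ by \eqref{homog}, and Corollary \ref{canonical} shows that (i) implies (iii). If (iii) holds, the identity map on formal series is an invertible operator $\cF_f^1\to\cF_{g'}^1$ which intertwines the models. This gives (ii), and (ii) implies (i).

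For a polynomial symbol, Lemma \ref{weights}(i) gives
$$
\operatorname{spr}(W_\alpha)^{-2}=\lim_{k\to\infty}(c_{\alpha^k})^{1/k}\in[c_\alpha,\,Cc_\alpha].
$$
The equality shows that bounded ratios force equal spectral radii, and the inclusion shows the converse.
\end{proof}

\begin{example}
Let $f=Z_1+Z_2+Z_1Z_2$ and $g=Z_1+Z_2+\frac12(Z_1Z_2+Z_2Z_1)$. These have the same scalar domain, and it was shown in \cite{AL1} that $\cA_f^1$ and $\cA_g^1$ are not completely isometrically isomorphic. All the generators have spectral radius $1$, which excludes rescaling, and $g$ is symmetric. The number $\operatorname{spr}(W_1W_2)^{-2}$ equals $2$ for $f$ and $1+\sqrt3/2$ for $g$. Hence $\cA_f^m$ and $\cA_g^l$ are not even algebraically isomorphic, for any $m$ and $l$.
\end{example}

\section{Completely isometric isomorphisms and hereditary extensions}

In this section all symbols are polynomials. Define $\mu(f)$ to be the least $m$ such that
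\begin{equation}\label{essential}
\|p(W^{f,m})\|=\|p(W^{f,m})\|_e\quad\text{for all polynomials $p$ with matrix coefficients},
\end{equation}
and put $\mu(f)=\infty$ if there is no such $m$. By Lemma \ref{weights}(iii) and (iv), condition \eqref{essential} holds exactly when $m\geq\mu(f)$. It is the alternative in Arveson's boundary theorem \cite{Ar}; boundary properties of universal models are also studied in \cite{Po-adm}.

We use the following facts on $C^*$-envelopes \cite[Chapter 15]{Pa}. The envelope of a unital operator algebra $\cA$ is the quotient of $C^*(\cA)$ by the largest ideal whose quotient map is completely isometric on $\cA$. Unital completely isometric isomorphisms extend to $*$-isomorphisms of the envelopes. We also use that $\cT_n/\cK$ is $C(\TT)$ for $n=1$, and is the simple algebra $\cO_n$ for $n\geq2$ \cite{Cu}.

\begin{theorem}\label{threshold}
Let $f$ and $g$ be polynomial symbols.
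\begin{enumerate}
\item[(i)] If $m<\mu(f)$, every completely isometric isomorphism $\cA_f^m\to\cA_g^l$ is unitarily implemented. In particular, it has completely contractive hereditary extension.
\item[(ii)] If $m\geq\mu(f)$, the canonical map $\cA_f^m\to\cA_f^{m+1}$ is a completely isometric isomorphism, but there is no geometric isomorphism between these algebras.
\item[(iii)] The algebras $\cA_f^m$ and $\cA_g^l$ are completely isometrically isomorphic if and only if $n=q$ and, for some $g'$ equivalent to $g$, either $(f,m)=(g',l)$, or
$$
m\geq\mu(f),\qquad l\geq\mu(g),\qquad\lim_{|\gamma|\to\infty}\Big(\frac{c^f_{j\gamma}}{c^f_\gamma}-\frac{c^{g'}_{j\gamma}}{c^{g'}_\gamma}\Big)=0\quad(j=1,\ldots,n).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Every nonzero ideal of $\cT_n$ contains $\cK$. So, by Lemma \ref{weights}(iii), the envelope of $\cA_f^m$ is $\cT_n$ if $m<\mu(f)$, and is a quotient of $\cT_n/\cK$ otherwise. In the second case it is simple or commutative, whereas $\cT_n$ is neither. Consequently, if $\cA_f^m$ and $\cA_g^l$ are completely isometrically isomorphic, then $m<\mu(f)$ if and only if $l<\mu(g)$.

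(i) The isomorphism extends to a $*$-automorphism of $\cT_n$. This preserves the smallest nonzero ideal $\cK$, so it is implemented by a unitary.

(ii) Both algebras satisfy \eqref{essential}, and their generators agree modulo $\cK$. The second assertion follows from Theorem \ref{main}.

(iii) By Lemma \ref{weights}, the limit condition means that each $W_j^{f,m}-W_j^{g',l}$ is compact. Together with \eqref{essential} for both algebras, this makes the canonical map completely isometric. So the conditions are sufficient.

Conversely, suppose that the algebras are completely isometrically isomorphic. If $m<\mu(f)$, apply (i) and Theorem \ref{main}. Otherwise $m\geq\mu(f)$ and $l\geq\mu(g)$. By Corollary \ref{canonical}, the canonical map onto some $\cA_{g'}^l$ is completely isometric. Denote images in $\cT_n/\cK$ by a dot. If $n=1$, then $\dot W_1^{f,m}$ and $\dot W_1^{g',l}$ are positive multiples of $\dot S_1$ by Lemma \ref{weights}(ii). They have the same norm, so they are equal. If $n\geq2$, both envelopes are $\cO_n$, and there is a $*$-automorphism $\pi$ of $\cO_n$ with $\pi(\dot W_j^{f,m})=\dot W_j^{g',l}$. For both models, $\dot S_j=\dot W_j(\dot W_j^*\dot W_j)^{-1/2}$. Hence $\pi$ fixes every $\dot S_j$ and is the identity. In both cases, $W_j^{f,m}-W_j^{g',l}$ is compact.
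\end{proof}

The following examples show that $\mu$ takes every value in $\{1,2,\ldots,\infty\}$.

\begin{example}
Suppose that some letter $i$ occurs in the monomials of $f$ only in the first position. Then $c_{\alpha i^k}=c_\alpha c_{i^k}$, so the operators $V_{i^k}$ in the proof of Lemma \ref{weights}(iv) are isometries. That proof then gives $\mu(f)=1$. In particular, for $f=Z_1+\cdots+Z_n$, all the algebras $\cA_f^m$ are completely isometrically isomorphic to the noncommutative disc algebra. The domains $\bD_f^m$ are closed and starlike \cite{Po-Berezin}, and they are mutually inequivalent by Theorem \ref{main}. So the hereditary hypothesis in \cite[Theorem 5.1]{Po-class} cannot be omitted, for any $n$. For $n=1$, this is the familiar fact that the Hardy and Bergman shifts both generate the disc algebra.
\end{example}

\begin{example}
Let $n=1$ and $f=(1-t)Z+tZ^2$, where $0\leq t<1$. Then $1-f=(1-Z)(1+tZ)$, and the weights of the model tend to $1$. By the matrix form of von Neumann's inequality, \eqref{essential} holds if and only if $\|W_1\|\leq1$. This means that $(1-Z)b=(1-Z)^{1-m}(1+tZ)^{-m}$ has nonnegative coefficients. The coefficient of $Z$ is $m-1-mt$. If it is nonnegative, then so are all the coefficients $(m-1+m(-t)^k)/k$ of the logarithm of this series. Hence $\mu(f)=\lceil1/(1-t)\rceil$.
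\end{example}

\begin{example}
Let $f=\frac12Z_1+Z_2+2Z_1^2+Z_1Z_2^2+2Z_1Z_2Z_1$. Splitting off the first factor in \eqref{b} gives $c_{2\gamma}=c_\gamma$ and
$$
r_1(22\gamma)=\tfrac32,\qquad r_1(1\gamma)=r_1(21\gamma)=\tfrac12+\frac2{r_1(\gamma)} .
$$
The map $x\mapsto\frac12+\frac2x$ preserves $[\frac32,\frac{11}6]$, so $r_1\geq\frac32$ on all words ending in $22$. By Lemma \ref{weights}(ii) and (iii), $\|W_1^{f,m}\|_e^2\leq\frac23$. On the other hand, if $\gamma$ consists of $k\geq2$ letters $2$, then \eqref{b} gives
$$
\frac{b_{1\gamma}}{b_\gamma}=\frac32+(m-1)\Big(\frac1{2(k+1)}-\frac1{k+m-1}\Big).
$$
For $m\geq2$ and large $k$ this is less than $\frac32$, so $\|W_1^{f,m}\|^2>\frac23$. Thus $\mu(f)=\infty$. For this symbol the hereditary condition is automatic in every order, and no two of the algebras $\cA_f^m$ are completely isometrically isomorphic, although all of them are completely boundedly isomorphic.
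\end{example}

\end{document}
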